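# Exact emission spectrum and collective Lamb shift of one-dimensional superradiance lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the emission of a one-dimensional superradiance lattice (SL) to all orders in the collective decay and the collective Lamb shift. The solution holds for a weak, phase-matched probe in a uniform gas treated in mean field, with arbitrary hoppings, detunings and linewidths and any number of periods. The Lamb shift acts as an attractive inverse-square potential in momentum space. At low density it makes the blue emission peak higher than the red one. It also replaces the van Hove exponent 1/2 by density-dependent exponents that differ at the two band edges. Above a sharp threshold, the red edge of the lossless lattice turns into an infinite geometric series of reflection bands separated by exact zeros of the emission. We give the threshold and the asymptotic positions of the zeros in closed form.

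---

Atoms that share an optical excitation radiate collectively [1]. When the excitation has a definite wavevector, as in a timed Dicke state [2], photon exchange changes both its decay rate and its energy, the latter by the collective Lamb shift [3,4]. A standing-wave coupling field links such states into a tight-binding chain in momentum space, the superradiance lattice [5]. Chen *et al.* realized this lattice in a Bose-Einstein condensate (BEC) and found two emission peaks at the van Hove singularities of its band [6]. Later experiments have resolved the emission in time [7] and have used SLs in thermal atoms to study chiral currents [8], Zak phases [9] and the Haldane model [10].

The spectra of Ref. [6] were not fully explained by the band structure. The blue peak was generally the higher one, and both peaks were displaced to the red. The collective decay and Lamb shift were named as possible causes but were not calculated. The usual analytic theory keeps only the incident and emitted light modes [11,12], even when it keeps every Fourier component of the atomic coherence [13]. It therefore omits the Lamb shift of all the nonradiating sites. The full wave equation has been treated with numerical transfer matrices [14], but we know of no analytic solution. In this Letter, we give one. It shows that the omitted shift is not a small correction near a band edge, where it changes the nature of the singularity.

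We use the Λ system of Ref. [6], with ground states $|g\rangle$, $|m\rangle$ and excited state $|e\rangle$. Two coupling beams with Rabi frequencies $\Omega_1,\Omega_2>0$ differ in wavevector by $Q\hat x$. The probe has wavenumber $k$ and is phase matched, $\mathbf k_p=(Q/2)\hat x+\mathbf k_\parallel$. The collective state $|e_l\rangle$ carries momentum $\mathbf k_l=\mathbf k_p-lQ\hat x$, and the bare lattice is ($\hbar=1$)

$$H=\sum_l \Delta_c|m_l\rangle\langle m_l|+\sum_l\big(\Omega_1|m_l\rangle\langle e_l|+\Omega_2|m_l\rangle\langle e_{l+1}|+\mathrm{H.c.}\big).\tag{1}$$

Since $k_l^2-k^2=l(l-1)Q^2$, only $|e_0\rangle$ and $|e_1\rangle$ radiate directionally.

We treat the gas as a linear polarizable continuum of density $\rho$ and neglect recoil. This mean-field description is controlled for $\rho\ll k^3$ [15], and "exact" below refers to it. Maxwell's equations give a polarization wave of wavevector $\mathbf q$ the self-energy [3]

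$$\Sigma(\mathbf q)=-A\left[\frac{k^2-|\hat{\mathbf d}\cdot\mathbf q|^2}{q^2-k^2-i0}+\frac13\right],\qquad A=\frac{3\pi\rho\,\Gamma_{eg}}{k^3},\tag{2}$$

where $\Gamma_{eg}$ is the decay rate from $|e\rangle$ to $|g\rangle$ and $\hat{\mathbf d}$ is the unit dipole. We assume $\mathrm{Re}[\hat d_x^*\,\hat{\mathbf d}\cdot\mathbf k_\parallel]=0$, which holds for any $\pi$ or $\sigma^\pm$ transition whose quantization axis is normal to $\hat x$. For $\mathbf q=pQ\hat x+\mathbf k_\parallel$, Eq. (2) then becomes

$$\Sigma=\Sigma_\infty-\frac{J}{p^2-\frac14-i0},\qquad J=\eta A\frac{k^2}{Q^2},\tag{3}$$

with $\eta=1-|\hat{\mathbf d}\cdot\mathbf k_p|^2/k^2$ and $\Sigma_\infty=A(|\hat d_x|^2-\frac13)$. Setting $p=\frac12-l$ gives the Lamb shift of each nonradiating site,

$$\Sigma_l=\Sigma_\infty-\frac{J}{l(l-1)},\qquad l\neq0,1.\tag{4}$$

The constant $\Sigma_\infty$ only moves the level $|e\rangle$, and we measure both $\Delta_c$ and the probe detuning $\delta$ from the shifted level. The remainder is an attractive inverse-square potential.

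The poles of Eq. (3) describe the collective decay of $|e_0\rangle$ and $|e_1\rangle$, which is most easily included in position space. Let $\theta=Qx$, $z_e=\delta+i\gamma$ and $z_m=\delta-\Delta_c+i\gamma_m$, where $\gamma$ and $\gamma_m$ are the single-atom decoherence rates. Let $u$ be the local probe Rabi frequency, normalized to the incident one, and $\beta$ the excited amplitude. Equations (1) and (3) give

$$\beta=\frac{z_m u}{z_ez_m-|\Omega_1+\Omega_2e^{i\theta}|^2},\qquad u=e^{i\theta/2}-iJ\!\int\! e^{i|\theta-\theta'|/2}\beta(\theta')\,d\theta'.\tag{5}$$

Inside the gas this is equivalent to

$$u''+\frac u4=\frac{G\,u}{y-2\cos\theta},\qquad y=\frac{z_ez_m-\Omega_1^2-\Omega_2^2}{\Omega_1\Omega_2},\qquad G=\frac{Jz_m}{\Omega_1\Omega_2}.\tag{6}$$

The bare bands are $-2\le y\le2$. Elsewhere we write $y=\lambda+1/\lambda$ with $|\lambda|<1$. We take a slab of $N$ periods whose faces lie at minima of the coupling intensity. The emission of $|e_1\rangle$ is the reflected wave, with amplitude $r$ at the front face and spectrum $R=|r|^2$.

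The solution involves two absolutely convergent series of the form

$$F[W]=1+\sum_{j\ge1}G^j\sum_{0=n_0<n_1<\dots<n_j}\ \prod_{i=1}^jW_{n_i}\frac{\lambda\,(1-\lambda^{2(n_i-n_{i-1})})}{1-\lambda^2},\tag{7}$$

namely $f=F[1/n(n+1)]$ and $h=F[1/(n^2-\frac14)]$. Our central result, proved in Sec. I of the Supplementary Material, is

$$r=\frac{i(Z-Z^{-1})\sin2\pi NK}{2\cos2\pi NK+i(Z+Z^{-1})\sin2\pi NK},\tag{8}$$

$$\sin\pi K=\frac{\pi G\lambda}{\sqrt{1-\lambda^2}}\,f,\qquad Z=\sqrt{\frac{1+\lambda}{1-\lambda}}\;\frac{h}{\cos\pi K}.\tag{9}$$

The light in the gas has Bloch wavenumber $(\frac12-K)Q$, so Eq. (9) is also the collective band structure. The two-mode theory is recovered by setting $f=h=1$ and replacing $\sin\pi K$ by $\pi K$ and $\cos\pi K$ by 1.

The first consequence concerns the peak heights. For $\Delta_c=0$, the two-mode theory gives $R(\delta)=R(-\delta)$ at any density and thickness, so it can produce an asymmetry only through phase mismatch. Equations (8) and (9) give instead (Sec. II)

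$$\frac{R(\delta)}{R(-\delta)}=1-8\,\mathrm{Re}\!\left[\frac G\lambda\ln(1-\lambda)\right]+O(J^2).\tag{10}$$

For $\gamma_m=0$, the first-order term is positive at every $\delta>0$. A cloud with smooth edges has the same sign at the peaks. Thus the Lamb shift raises the blue peak over the red one even at perfect phase matching, which is the sign reported in Ref. [6].

The logarithm in Eq. (10) grows near the band edge, where all orders in $J$ must be summed. Take $\Omega_1=\Omega_2=\Omega$ and $\Delta_c=0$, so that the edges lie at $\delta=\pm2\Omega$. Let $\epsilon=|\delta|-2\Omega$ and $a=\sqrt{y-2}$, so that $a^2\simeq(4/\Omega)[\epsilon\pm i(\gamma+\gamma_m)/2]$. In the two-mode theory, $K^2$ diverges as $a^{-1}$ at both edges, like the density of states. The exact behavior as $a\to0$ is (Sec. III)

$$\sin\pi K\simeq\Lambda(\nu_\pm)\left(\frac8a\right)^{\nu_\pm},\qquad\nu_\pm=\sqrt{\frac14\pm\frac{2J}{\Omega}},\qquad\Lambda(\nu)=\frac{\Gamma(\nu)\Gamma(\nu+1)}{2\,\Gamma(\nu-\frac12)\Gamma(\nu+\frac32)},\tag{11}$$

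whenever $\nu_\pm$ is real and positive. Without damping, $\sin^2\pi K\propto\epsilon^{-\nu_\pm}$. The van Hove singularity is therefore strengthened at the blue edge and weakened at the red edge.

For $J>\Omega/8$ the red exponent is imaginary, $\nu_-=is$ with $s=\sqrt{2J/\Omega-1/4}$. The divergence then disappears and is replaced by an oscillation,

$$\sin\pi K=\coth(\pi s)\,\cos\!\left[s\ln\frac8a+\varphi\right]+O(a),\qquad\varphi=\arg\Lambda(is).\tag{12}$$

The zeros of this function have a simple meaning. The condition $f=0$ says that the half of the SL beyond $|e_1\rangle$ has a bound state in the potential (4). This state has no amplitude on a radiating site. At its frequency the transfer matrix of one period is exactly $-\mathbb 1$. The slab then transmits like vacuum and the emission vanishes, for every $N$ and every position of the faces. We call these frequencies dark lines.

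In the lossless lattice, the dark lines outside the bare band have a sharp threshold (Sec. IV). **For $J\le\Omega/8$ there are none. For $J>\Omega/8$ there are infinitely many, all on the red side,** at $\delta_n=-2\Omega-\epsilon_n$ with

$$\epsilon_n=16\,\Omega\,\exp\!\left[-\frac{(2n+1)\pi-2\varphi}{s}\right][1+o(1)],\qquad n\to\infty.\tag{13}$$

Because $\coth\pi s>1$, successive dark lines near the edge are separated by stop bands, in which $R\to1$ as $N\to\infty$. The single red peak thus becomes a self-similar comb with ratio $e^{-2\pi/s}$. The same edge laws hold for general $\Omega_1$, $\Omega_2$ and $\Delta_c$ at every edge with $z_m\ne0$, with $2J/\Omega$ replaced by the value of $|G|$ there. The comb always forms below the bottom of a band.

Damping moves the dark lines to complex frequencies and turns the zeros into dips, which Eq. (8) describes exactly. Resolving a line requires $\epsilon_n\gtrsim\gamma$, so the number of visible lines grows only as $(s/2\pi)\ln(\Omega/\gamma)$. Since $J\propto k^2/Q^2$, a small angle between the coupling beams reaches the threshold in a dilute gas. The cost is a resonant optical depth $4\pi J/\gamma$ along a ray crossing one period. For $J=3\Omega$ and $\Omega=10\gamma$, this is about 380.

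For the BEC of Ref. [6], $5\times10^5$ atoms in a sphere of diameter 20 μm give $\rho/k^3\approx0.24$. With $Q=0.81k$, $\Gamma_{eg}=2\pi\times2.9$ MHz and $\eta\approx1/2$, we estimate $J\approx2\pi\times5$ MHz. The threshold is then exceeded for any $\Omega$ below about $2\pi\times40$ MHz, so the site-dependent Lamb shift should not be negligible in that experiment. We do not claim a fit to its data. The cloud was dense and finite, the probe was not weak everywhere, and $\gamma$ was too large to resolve the comb. In particular, we have not explained the common red displacement of the two peaks.

The mathematical ingredients have a long history. Equation (6) is of Ince's type, and the degeneracy behind the dark lines is an instance of the coexistence of periodic solutions [16]. Geometric spectra above the critical strength 1/4 are known for inverse-square potentials in the continuum [17] and on lattices [18], and at extrema of the Alfvén continuum in plasmas [19]. Efimov states of three interacting photons have also been predicted [20]. What is new here is that the collective Lamb shift generates such a potential for a single excitation in an SL, together with the emission amplitude (8)–(9) and its consequences (10)–(13).

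In conclusion, we have extended the band-structure description of SL emission to an exact mean-field solution that includes the collective decay and Lamb shift. The shift gives an intrinsic asymmetry of the observed sign, changes the band-edge exponents, and produces a geometric series of dark lines above $J=\Omega/8$. The ratio of successive dark-line detunings would measure the collective Lamb shift without an absolute calibration of the emitted intensity.

---

## Supplementary Material

### I. Exact emission amplitude

Put $w(\theta)=1/(y-2\cos\theta)=\sum_nw_ne^{in\theta}$, where $w_n=\lambda^{|n|+1}/(1-\lambda^2)$. Let $C$ and $S$ solve Eq. (6) with $C(0)=S'(0)=1$ and $C'(0)=S(0)=0$. We show that

$$C(\pi)=\frac{\pi G\lambda f}{1-\lambda},\qquad S'(\pi)=\frac{\pi G\lambda f}{1+\lambda},\qquad S(\pi)=2h.\tag{S1}$$

The $j$th term of Eq. (7) is bounded by $(2|G|\sum_nW_n/|1-\lambda^2|)^j/j!$. Both sides of Eq. (S1) are therefore analytic for $0<|\lambda|<1$, and it suffices to take $y>2$. We compare the two sides as entire functions of $G$.

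*The series are determinants.* Let $(T\psi)_n=\psi_{n+1}+\psi_{n-1}$ on $n\ge1$, with $\psi_0=0$. The positive operator $D=(y-T)^{-1}$ has elements

$$D_{nm}=\frac{\lambda(\lambda^{|n-m|}-\lambda^{n+m})}{1-\lambda^2}.$$

For $n,m>j$, substitution gives $D_{nm}-D_{nj}D_{jm}/D_{jj}=D_{n-j,m-j}$. By Gaussian elimination, the principal minor of $D$ on sites $n_1<\dots<n_j$ equals $\prod_iD_{n_i-n_{i-1},\,n_i-n_{i-1}}$.

Equation (7) is thus the Fredholm expansion of $\det(1+GB)$, where $B=W^{1/2}DW^{1/2}$ is positive and trace class. Hence $F=\prod_j(1+G\mu_j)$, with $\mu_j$ the eigenvalues of $B$ [21]. It vanishes exactly when

$$(y-T+GW)\psi=0\tag{S2}$$

has a nonzero square-summable solution. A solution is fixed by $\psi_1$, so all zeros are simple.

*The zeros agree.* The functions $C(\pi)$, $S'(\pi)$ and $S(\pi)$ are entire in $G$ and of order at most 1/2, by Picard iteration. Their zeros are eigenvalues of regular Sturm-Liouville problems with weight $w>0$, so they are real and simple.

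Now $C(\pi)=0$ exactly when Eq. (6) has a solution $u=\sum_{l\ge1}u_l\cos(l-\frac12)\theta$. The condition $S'(\pi)=0$ is the same with sines. Expanding $\psi=wu$ in the same basis gives

$$u_l=y\psi_l-\psi_{l+1}-\psi_{l-1},\qquad-l(l-1)u_l=G\psi_l,\tag{S3}$$

where $\psi_0=\psi_1$ for cosines and $\psi_0=-\psi_1$ for sines.

For $G\ne0$, the second equation at $l=1$ forces $\psi_1=0$, and the two cases coincide. The equations with $l\ge2$ are Eq. (S2), with $n=l-1$ and $W_n=1/n(n+1)$. Conversely, a square-summable solution of Eq. (S2) defines $u_l$ through Eq. (S3), with $l^2u_l$ square summable, and this $u$ solves Eq. (6). At $G=0$ the solutions are $\cos(\theta/2)$ and $\sin(\theta/2)$. So $C(\pi)$ and $S'(\pi)$ have the same zeros as $Gf$.

For $S(\pi)$ the basis is $\sin l\theta$. Then $\psi_0=0$ and $l(l-1)$ is replaced by $l^2-\frac14$, so $S(\pi)$ has the same zeros as $h$.

*Normalization.* By Hadamard's theorem, an entire function of order below 1 is fixed by its zeros and its leading Taylor coefficient. At $G=0$ we have $S(\pi)=2$. To first order in $G$,

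$$C(\pi)=G\!\int_0^\pi\! w\,(1+\cos\theta)\,d\theta=\frac{\pi G\lambda}{1-\lambda},\qquad S'(\pi)=G\!\int_0^\pi\! w\,(1-\cos\theta)\,d\theta=\frac{\pi G\lambda}{1+\lambda}.$$

This proves Eq. (S1).

*Transfer matrix.* Since $w$ is even, the matrix carrying $(u,u')$ from $-\pi$ to $\pi$ is

$$M=\begin{pmatrix}CS'+C'S&2CS\\2C'S'&CS'+C'S\end{pmatrix},$$

with all functions evaluated at $\pi$. Equations (S1) and (9) give $CS'=\sin^2\pi K$. The Wronskian $CS'-C'S=1$ gives $C'S=-\cos^2\pi K$. Therefore

$$M=-\begin{pmatrix}\cos2\pi K&-2Z\sin2\pi K\\(2Z)^{-1}\sin2\pi K&\cos2\pi K\end{pmatrix},\tag{S4}$$

and $(-M)^N$ is obtained from $-M$ by replacing $K$ with $NK$.

The boundary values of $(u,u')$ are $(1+r,\,i(1-r)/2)$ at the front face and $(t,\,it/2)$ at the back face. Hence

$$1\pm r=(-1)^Nt\,\big(\cos2\pi NK+iZ^{\pm1}\sin2\pi NK\big),$$

which gives Eq. (8). The result does not depend on the branch of $K$, and points where $Z$ is zero or infinite follow by continuity.

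If $f=0$, then $C(\pi)=S'(\pi)=0$ and $M=-\mathbb 1$. Moving the faces conjugates $M$ and leaves this unchanged. Finally, eliminate the $|m_l\rangle$ amplitudes from Eq. (1) with the potential (4), and set the amplitude of $|e_1\rangle$ to zero. The result is Eq. (S2), so the zeros of $f$ are the bound states of the half lattice.

### II. Asymmetry of the spectrum

For $\Delta_c=0$, reversing $\delta$ sends $\lambda\to\lambda^*$ and $G\to-G^*$. In the two-mode theory this gives $K\to-K^*$ and $Z\to Z^*$. Then $r\to r^*$ in Eq. (8), and $R$ is symmetric.

In the exact solution, summing the $j=1$ terms of Eq. (7) gives

$$f=1-\frac G\lambda\ln(1-\lambda^2)+O(G^2),\qquad h=1+G\ln\frac{1+\lambda}{1-\lambda}+O(G^2).$$

Substitution in Eqs. (8) and (9) yields

$$r=2\pi iNGw_1\left[1-2\pi iNGw_0-\frac{2G}\lambda\ln(1-\lambda)+O(G^2)\right].\tag{S5}$$

Under $\delta\to-\delta$, the real part of the second term in the bracket is even and that of the third is odd. This gives Eq. (10). For $\gamma_m=0$, $G$ is real and has the sign of $\delta$. Also, $-\lambda^{-1}\ln(1-\lambda)=\int_0^1d\zeta/(1-\lambda\zeta)$ has a positive real part. The correction is therefore positive for $\delta>0$.

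The form of the logarithm depends on how the gas ends, so we also treat a smooth density $\rho\,n(\theta)$ that varies over many periods. Here we neglect the variation of $\Sigma_\infty$, which is smaller than $J$ by a factor of order $Q^2/k^2$. With $V=Gnw$, two iterations of Eq. (5) give, up to a constant phase,

$$r=-i\!\int\!Ve^{i\theta}d\theta-2\!\int\!d\theta\,V(\theta)e^{i\theta}\!\int_{-\infty}^\theta\!V(\theta')\,d\theta'.$$

To leading order in the gradient of $n$, the inner integral is

$$Gw_0\int_{-\infty}^\theta n\,d\theta'+Gn\sum_{m\ne0}\frac{w_me^{im\theta}}{im}.$$

Only nonoscillating terms survive the outer integral. Using $\sum_{m\ne0}w_mw_{m+1}/m=w_0\ln(1-\lambda^2)$ and writing $I_j=\int n^jd\theta$, we obtain

$$r=-iGw_1I_1\left[1-iGw_0I_1-\frac{2G}{\lambda}\frac{I_2}{I_1}\ln(1-\lambda^2)\right].$$

Thus Eq. (10) holds with $\ln(1-\lambda)$ replaced by $(I_2/I_1)\ln(1-\lambda^2)$. The real part of

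$$-\lambda^{-1}\ln(1-\lambda^2)=\int_0^1\frac{2\zeta\,d\zeta}{\lambda^{-1}-\lambda\zeta^2}$$

has the sign of $\mathrm{Re}\,\lambda$, which is the sign of $\mathrm{Re}\,y$. For $\gamma_m=0$, the blue side is therefore higher whenever $\delta^2>\Omega_1^2+\Omega_2^2$. This range contains the outer band edges.

### III. Behavior at the band edges

Let $a=\sqrt{y-2}\to0$ with $\mathrm{Re}\,a>0$. Let $G=G_0+O(|a|^2)$ with $G_0$ real and different from $0$ and $-\frac14$, and set $\nu=\sqrt{\frac14+G_0}$. For the lattice of Eq. (11), $G_0=\pm2J/\Omega$.

*Reduction to a chain of wells.* First take $a>0$, and put $P=y-2\cos\theta$ and $b=y+2$. Substitute $u=P^{1/4}v$ and $d\xi=\frac12\sqrt{b/P}\,d\theta$, with $\xi=0$ at $\theta=0$. Using $P''=y-P$ and $P'^2=4-(y-P)^2$, Eq. (6) becomes

$$\frac b4\,v_{\xi\xi}=\left[G+\frac y8-\frac3{16}\left(P+\frac{y^2-4}P\right)\right]v.$$

We use Jacobi functions with complementary modulus $\kappa'=a/\sqrt b$ and complete integrals $\mathsf K,\mathsf K',\mathsf E'$. Then $P=b\,\mathrm{dn}^2(\xi+\mathsf K)$ and $(y^2-4)/P=b\,\mathrm{dn}^2\xi$, and $\theta=\pi$ corresponds to $\xi=\mathsf K$. Insert the classical identity [22]

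$$\mathrm{dn}^2\xi=1-\frac{\mathsf E'}{\mathsf K'}+\Big(\frac\pi{2\mathsf K'}\Big)^2\sum_{n\in\mathbb Z}\mathrm{sech}^2\frac{\pi(\xi-2n\mathsf K)}{2\mathsf K'}.$$

With $\tau=\pi\xi/2\mathsf K'$, the equation becomes, without approximation,

$$v_{\tau\tau}=\Big[\tilde\nu^2-\frac34\sum_{n\in\mathbb Z}\mathrm{sech}^2(\tau-nL)\Big]v,\tag{S6}$$

where

$$L=\frac{\pi\mathsf K}{2\mathsf K'}=\ln\frac8a+O(a^2),$$

$$\tilde\nu^2=\frac{16\mathsf K'^2}{\pi^2b}\Big[G+\frac y8-\frac{3b}8\Big(1-\frac{\mathsf E'}{\mathsf K'}\Big)\Big]=\nu^2+O(a^2).$$

Let $v_e$ and $v_o$ be the even and odd solutions of Eq. (S6) with $v_e(0)=v_o'(0)=1$. Then $C(\pi)=[(y+2)/(y-2)]^{1/4}v_e(L)$, and the prefactor equals $\sqrt{(1+\lambda)/(1-\lambda)}$. By Eqs. (S1) and (9), $v_e(L)=\sin\pi K$.

The potential is symmetric about $L/2$, so $v_o(L-\tau)$ is also a solution. Evaluating its Wronskian with $v_e$ at $L$ and at $L/2$ gives

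$$\sin\pi K=\big(v_ev_o'+v_e'v_o\big)\big|_{\tau=L/2}.\tag{S7}$$

Both sides are analytic for small $a$ with $\mathrm{Re}\,a>0$, so the identity holds there too. In that case Eq. (S6) is integrated along the segment from $0$ to $L/2$. On this segment $|\mathrm{Im}\,\tau|\le\pi/4+o(1)$, which stays away from the poles.

*A single well.* On the segment, the wells with $n\ne0$ and the difference $\tilde\nu^2-\nu^2$ together have integrated modulus $O(|a|)$. Since $\nu\ne0$, the propagator of the single-well equation is bounded by a constant times $e^{\mathrm{Re}\,\nu\,\mathrm{Re}(\tau-\tau')}$. By Gronwall's inequality, we may replace $v_{e,o}$ and their derivatives at $L/2$ by those of the single well, with error $O(|a\,e^{\nu L/2}|)$.

With $p_\pm=-\frac14\pm\frac\nu2$, the single-well solutions are

$$v_e=(\cosh\tau)^{-1/2}\,{}_2F_1\big(p_+,p_-;\tfrac12;-\sinh^2\tau\big),$$

$$v_o=\sinh\tau\,(\cosh\tau)^{-1/2}\,{}_2F_1\big(p_++\tfrac12,p_-+\tfrac12;\tfrac32;-\sinh^2\tau\big).$$

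The large-argument expansion of ${}_2F_1$ [23] gives $v_{e,o}\simeq\alpha_{e,o}(\nu)e^{\nu\tau}$ for $\nu>0$. For $\nu=is$ it gives

$$v_{e,o}=\alpha_{e,o}(\nu)e^{\nu\tau}+\alpha_{e,o}(-\nu)e^{-\nu\tau}+O(e^{-2\tau}).$$

The expansions may be differentiated, and their coefficients are

$$\alpha_e=\frac{2^{-\nu}\sqrt\pi\,\Gamma(\nu)}{\Gamma(\frac\nu2-\frac14)\Gamma(\frac\nu2+\frac34)},\qquad\alpha_o=\frac{2^{-\nu-1}\sqrt\pi\,\Gamma(\nu)}{\Gamma(\frac\nu2+\frac14)\Gamma(\frac\nu2+\frac54)}.$$

The duplication formula gives $2\nu\alpha_e\alpha_o=\Lambda(\nu)$. For $\nu>0$, Eq. (S7) then yields Eq. (11). For $\nu=is$ the cross terms cancel, leaving

$$\sin\pi K=\Lambda(is)e^{isL}+\Lambda(-is)e^{-isL}+O(a).$$

Since $|\Gamma(is)\Gamma(1+is)|=\pi/\sinh\pi s$ and $|\Gamma(is-\frac12)\Gamma(is+\frac32)|=\pi/\cosh\pi s$, we have $2|\Lambda(is)|=\coth\pi s$. This proves Eq. (12).

As a check, $\Lambda\simeq\pi G_0/4$ and $\nu\simeq\frac12$ for small $G_0$. Equation (11) then reduces to $\pi G_0/\sqrt{2a}$, which is Eq. (9) with $f=1$.

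*General lattices.* By Eqs. (7) and (9), $\sin\pi K$ is invariant under $(\lambda,G)\to(-\lambda,-G)$. An edge at $y=-2$ therefore obeys the same laws, with $a=\sqrt{-y-2}$ and $G_0=-G$. The lower band has $z_m<0$ and its bottom at $y=2$. The upper band has $z_m>0$ and its bottom at $y=-2$. Hence $G_0<0$ at the bottom of each band and $G_0>0$ at the top, provided $z_m\neq0$ there.

### IV. Threshold and positions of the dark lines

Take $\gamma=\gamma_m=\Delta_c=0$ and $\Omega_1=\Omega_2=\Omega$. Put $g=2J/\Omega$ and $X=|\delta|/2\Omega>1$. Then $y-2=4(X^2-1)$ and $G=\pm gX$, with the sign of $\delta$. For $\delta>0$, the operator in Eq. (S2) is strictly positive, so there is no blue dark line.

For $\delta<0$ we use Hardy's inequality [24], $\sum_n|\psi_n-\psi_{n-1}|^2\ge\frac14\sum_n|\psi_n|^2/n^2$ for $\psi_0=0$. It implies $2-T\ge W/4$. If $g\le\frac14$, then $W\le\frac12$ gives

$$y-T-gXW\ \ge\ 4(X^2-1)-g(X-1)W\ \ge\ (X-1)\Big[4(X+1)-\frac18\Big]>0.$$

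So there is no red dark line either.

If $g>\frac14$, then $G=-g\sqrt{1+a^2/4}$ is analytic in $a$. Equation (12) holds uniformly in the strip $|\mathrm{Im}\ln(8/a)|<\pi/2$, with an error that vanishes as $a\to0$. By Rouché's theorem, for each large $n$ there is exactly one zero near $s\ln(8/a)+\varphi=(n+\frac12)\pi$. It is real by complex conjugation, and Eq. (12) excludes other real zeros near the edge. Using $\epsilon\simeq\Omega a^2/4$ gives Eq. (13).

Between successive zeros with large $n$, $|\sin\pi K|$ reaches $\coth\pi s+o(1)>1$. There $\mathrm{tr}\,M=4\sin^2\pi K-2>2$, so $\mathrm{tr}\,M^N$ grows exponentially with $N$. For real $M$, the boundary conditions of Sec. I give $|t|\le2/|\mathrm{tr}\,M^N|$, and flux conservation gives $R=1-|t|^2$. Hence $R\to1$.
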